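\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Bern}{\mathsf{Bern}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\fac}{\mathrm{fac}}
\newcommand{\snr}{\mathrm{snr}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Optimal Hypergraph Clustering\\ in the Weighted Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hypergraph clustering groups objects on the basis of multi-way similarities. Ahn, Lee and Suh gave order-optimal consistency guarantees for this task in the weighted stochastic block model, and asked for the exact limits. We determine these limits for arbitrary weight distributions, which may change with the number $n$ of nodes. Let $R$ be the error probability of a genie that labels one node knowing the labels of all the others. We prove the following: (1) if $R\to0$ and $R\ge e^{-n^c}$, the least expected fraction of misclassified nodes is $(1+o(1))R$, and a polynomial-time algorithm attains it; (2) exact recovery is possible if and only if $nR\to0$; and (3) if only the mean weights are specified, the worst-case limits are those of Bernoulli weights, and they are attained without knowing the means. Earlier sharp results for hypergraphs give the exponent of the error, for unweighted edges. For the asymmetric model we find the optimal exponent with no separation assumption, and we show that the finer criterion (2) is false there.
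\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{lustering} is usually posed with pairwise similarities. In subspace clustering and in tagged social networks, however, the natural measurement involves three or more objects at once. Ahn, Lee and Suh~\cite{ALS} modeled such data by a random weighted $d$-uniform hypergraph on $n$ nodes with $k$ hidden groups. The weights lie in $[0,1]$. They have mean $p\alpha_n$ on \emph{homogeneous} edges, which lie inside a group, and mean $q\alpha_n$ on the remaining \emph{heterogeneous} edges.

Theorem~1 of~\cite{ALS} shows that spectral clustering misclassifies a fraction $O(n/(\binom nd\alpha_n))$ of the nodes. Theorem~2 there shows that a local refinement recovers every label if
\begin{equation}\label{eq:als}
\frac{(p-q)^2}{p}\binom nd\alpha_n\ge(8+\eps)\frac{(n/n_{\min})^{d-1}}{d}\,n\log n,
\end{equation}
where $n_{\min}$ is the smallest group size. The exact limits were left as an open problem.

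{\bf Our contributions:} As in~\cite{ALS}, $d$ and $k$ are fixed and the groups have linear size. Homogeneous and heterogeneous weights have arbitrary laws $P$ and $Q$. Let $I$ be $\binom{n-1}{d-1}$ times their squared Hellinger distance, and let $R$ be the error probability for one node when all other labels are revealed. We give a polynomial-time algorithm, \emph{Hypergraph Convex Clustering with Guarded Refinement} (HCCGR), and matching converses.
\begin{itemize}
\item \emph{Error rate:} For $1\ll I\le n^c$, the least expected error fraction is $(1+o(1))R$, and HCCGR attains it.
\item \emph{Weak consistency:} It is achievable if and only if $I\to\infty$.
\item \emph{Strong consistency:} It is achievable if and only if $nR\to0$. In the model of~\cite{ALS} with equal proportions and constant $p>q>0$, this reads
\begin{equation}\label{eq:window}
(\sqrt p-\sqrt q)^2\binom nd\alpha_n=\frac{k^{d-1}}{d}\,n\Big(\log n-\frac12\log\log n+\omega(1)\Big).
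\end{equation}
\end{itemize}
Condition~\eqref{eq:als} asks for more than~\eqref{eq:window} by the factor $8/(1+\sqrt{q/p})^2$, which lies between $2$ and $8$. Our gains have a cost in running time: HCCGR solves polynomially many semidefinite programs, whereas the algorithms of~\cite{ALS} run in time $O(n^d)$.

\begin{table}[t]
\caption{Precision of known guarantees. ``First order'' means up to a factor $1+o(1)$ in the density.}
\label{tab}
\centering
\begin{tabular}{c||cc|cc}
\hline
&Edge size&Weights&Error fraction&Strong consistency\\\hline
\cite{ALS}&any&bounded&$O(1/I)$&up to a constant factor\\
\cite{MNS}&$2$&binary&--&exact criterion (two equal groups)\\
\cite{ZhouLi,Zhou}&$2$&binary&$O(R)$&$nR\to0$ suffices\\
\cite{XJL,ADL}&$2$&general&optimal exponent&first order\\
\cite{CLW,ZT,DW}&any&binary&optimal exponent&first order\\\hline
{\bf This paper}&any&arbitrary&$(1+o(1))R$&exact criterion\\\hline
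\end{tabular}
\end{table}

\subsection{Related work}

\subsubsection{Graph clustering}
The genie-aided test governs the first-order threshold for strong consistency~\cite{AS} and the exponent of the error~\cite{ZZ,GMZZ}. For two equal groups, Mossel, Neeman and Sly~\cite{MNS} found a criterion for strong consistency that is also valid inside the critical window. Zhou and Li~\cite{ZhouLi}, and recently Zhou~\cite{Zhou}, match the genie up to a constant factor when the edge probabilities are comparable. At bounded degree and large signal-to-noise ratio, belief propagation is optimal~\cite{MNSBP,ChinSly}.

For weighted graphs, Xu, Jog and Loh~\cite{XJL} found the optimal exponent under regularity conditions on the densities. Avrachenkov, Dreveton and Leskel\"a~\cite{ADL} treat arbitrary laws by maximum likelihood, and give a polynomial-time algorithm under further assumptions. We know of no earlier result with the factor $1+o(1)$ throughout the range of vanishing error, even for unweighted graphs.

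\subsubsection{Hypergraph clustering}
Chien, Lin and Wang~\cite{CLW} found the minimax exponent for unweighted hypergraphs. Zhang and Tan~\cite{ZT} and Dumitriu and Wang~\cite{DW} treat general edge probabilities, and~\cite{DW} also allows several edge sizes. Their algorithms require distinct groups to have distinct rows in the expected similarity matrix, and~\cite{DW} lists the remaining case as unsolved. Theorem~\ref{thm:general} settles that case information-theoretically for uniform hypergraphs. Lee, Kim and Chung~\cite{LKC} study a convex relaxation for the weighted model that tolerates outliers. The detection threshold is a different question, for which see~\cite{SZ,GP}. Table~\ref{tab} gives a summary.

\subsubsection{Main innovation}
To lose only a factor $1+o(1)$, we feed estimated labels to the exact Bayes test. That test is fragile, since an unbounded likelihood ratio lets one wrong label overturn it. Clipping the likelihood ratio restores robustness but gives up optimality. We therefore accept the clipped test when it wins by a wide margin, and consult the Bayes test only otherwise. The key estimate, Lemma~\ref{lem:robust}(d), shows that the effect of wrong labels is then multiplied by an exponentially small factor.

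Several ingredients are borrowed. Leaving one node out and then aligning the runs is due to~\cite{GMZZ}. Our initialization follows the use of Grothendieck's inequality in~\cite{GV}, with the factorization norm of~\cite{SS}. Robust likelihood tests go back to Huber~\cite{Huber} and Birg\'e~\cite{Birge}, and the use of a margin to Forney~\cite{Forney}.

\subsection{Paper organization}
Sec.~\ref{sec:model} defines the model. Sec.~\ref{sec:main} states the algorithms and their guarantees, which are proved in Sec.~\ref{sec:proofs}. Sec.~\ref{sec:disc} treats the asymmetric model and the limits of our results, and Sec.~\ref{sec:concl} lists open questions. Technical proofs are in the appendices.

\subsection{Notations}
Positive constants $c,C$ depend only on $d,k$ and the bound $\gamma$ defined below, unless stated otherwise, and may change from line to line. A quantity is \emph{negligible} if it is at most $Ce^{-n^c}$. We assume throughout that $n$ is large.

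We identify laws with their densities under a common dominating measure, and set $\log(0/0)=0$. Let $h^2(F,G)=\int(\sqrt F-\sqrt G)^2$. The total variation distance is at most $h(F,G)$, and $F(F>4G)\le4h^2(F,G)$. For product laws $F=\bigotimes_fF_f$ and $G=\bigotimes_fG_f$, put
\[
D(F,G)=\sum_fh^2(F_f,G_f),\qquad D_s(F,G)=\sum_f\Big(1-\int F_f^{1-s}G_f^s\Big),\qquad \Ch(F,G)=\sup_{0<s<1}D_s(F,G).
\]
Then $\sqrt D$ is a metric, $h^2(F,G)\le D(F,G)$, and $\int F^{1-s}G^s\le e^{-D_s(F,G)}$. The function $s\mapsto D_s$ is concave and nonnegative, with $D_{1/2}=D/2$. Hence $D/2\le\Ch\le D$, and the maximum of $D_s$ over $[\eps,1-\eps]$ is at least $(1-2\eps)\Ch$. If $1/(2\eps)$ is an integer, the same holds for the maximum over the \emph{grid} $\{\eps,2\eps,\dots,1-\eps\}$.

\section{The weighted stochastic block model}\label{sec:model}

\subsubsection{Model}
Fix $d,k\ge2$ and $\gamma>0$. Let $\pi$ be a probability vector on $[k]$ with all $\pi_a\ge\gamma$. The labels $\Psi(1),\dots,\Psi(n)$ are drawn independently from $\pi$. Remark~\ref{rem:fixed} covers fixed partitions. The edges are the $d$-subsets of $[n]$.

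\begin{definition}[The weighted SBM$(P,Q)$]\label{def:PQ}
Given $\Psi$, the weights $W_e$ are independent, with law $P$ on homogeneous edges and $Q$ on heterogeneous edges. The laws live on any measurable space. The space, $P$, $Q$ and $\pi$ may all depend on $n$.
\end{definition}

\begin{definition}[The mean-only model~\cite{ALS}]\label{def:mean}
Given $\Psi$, the weights are independent and lie in $[0,1]$. Their means are $p\alpha_n$ on homogeneous edges and $q\alpha_n$ on heterogeneous edges. Their laws are otherwise arbitrary and may differ from edge to edge.
\end{definition}

\subsubsection{Performance metric}
For an estimator $\Phi:[n]\to[k]$, let $\err(\Phi)=\frac1n\min_\sigma|\{i:\sigma(\Phi(i))\ne\Psi(i)\}|$, where $\sigma$ ranges over the permutations of $[k]$. The estimator is \emph{weakly consistent} if $\err(\Phi)\to0$ in probability, and \emph{strongly consistent} if $\Pr(\err(\Phi)=0)\to1$.

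\subsubsection{The genie}
Let $\psi$ label a set of nodes that excludes $i$. Let $G_a^\psi$ be the joint law of the weights $W_{f\cup\{i\}}$, over the $(d-1)$-subsets $f$ of that set, when $i$ has label $a$. Coordinate $f$ has law $P$ if $\psi\equiv a$ on $f$, and law $Q$ otherwise. We call the $m_b$ coordinates with $\psi\equiv b$ on $f$ \emph{batch} $b$. Coordinates in no batch carry no information about $a$.

Let $R(\psi)$ be the Bayes error for testing $G_1^\psi,\dots,G_k^\psi$ under the prior $\pi$. Put $N=\binom{n-1}{d-1}$, and let $R$ be the Bayes error of the same test with batch sizes $N_b=\lceil N\pi_b^{d-1}\rceil$. With $u(s)=1-\int P^{1-s}Q^s$, define
\[
I=Nh^2(P,Q),\qquad \Gamma=\min_{a\ne b}\ \sup_{0<s<1}\{N_au(s)+N_bu(1-s)\}.
\]
Put $\kappa=(\gamma/2)^{d-1}$. Then $\kappa I\le\Gamma\le2I$. Note that $D_s(G_a^\psi,G_b^\psi)=m_au(s)+m_bu(1-s)$. If every group of $\psi$ has at least $2\gamma n/3$ nodes, all ratios of batch sizes are at least $\kappa$, and so
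\begin{equation}\label{eq:sym}
D_{1-s}(G_{a'}^\psi,G_{b'}^\psi)\ge\kappa D_s(G_a^\psi,G_b^\psi)\qquad(a\ne b,\ a'\ne b').
\end{equation}
A labeling is \emph{typical} if each group $a$ has size within $n^{2/3}$ of $\pi_an$. By Hoeffding's inequality, $\Psi$ is typical except with negligible probability, and so are its restrictions to $n-1$ or $n-2$ nodes. For typical $\psi$ we have $m_b=(1+O(n^{-1/3}))N_b$.

\section{Main results}\label{sec:main}

The algorithms receive $k$ and $\gamma$, but never $\pi$. In the \emph{known mode} they can evaluate $P/(P+Q)$ and $u$. In the \emph{blind mode} the weights lie in a finite set $[L]$, and $P,Q$ are unknown. We fix $\eps\le\kappa/500$ with $1/(2\eps)$ an integer, and put $\Lambda=\eps^{-1}\log(8/\eps)$. A large constant $K_1$ and a small constant $\eta_0$ are chosen in the proofs.

\subsection{Hypergraph Convex Clustering}
Hypergraph Convex Clustering (HCC, Alg.~\ref{alg:init}) supplies a rough partition. It forms the similarity matrix of~\cite{ALS} from a bounded score $g(W_e)$, and denoises it by a convex program. For a matrix $X$, let $\|X\|_\fac$ be the least value of $\max_i\|x_i\|_2\max_j\|y_j\|_2$ over factorizations $X_{ij}=\langle x_i,y_j\rangle$. Let $\|\cdot\|_*$ be the dual norm. Both norms are given by semidefinite programs.

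In the known mode we take $g=(P-Q)/(P+Q)$. In the blind mode $g$ is the indicator of an interval $J\subset[L]$, chosen to maximize $\|B\|_*^2/(n+\sum_{e\in\Ed_1}g(W_e))$, where $B$ and $\Ed_1$ are as in Alg.~\ref{alg:init}.

\begin{algorithm}[t]
\caption{HCC}\label{alg:init}
\begin{algorithmic}[1]
\State {\bf Input:} the weights on an edge set $\Ed_1$, and a score $g$.
\State Set $A_{ij}=\sum_{e\in\Ed_1:\,i,j\in e}g(W_e)$ for $i\ne j$, and $A_{ii}=0$. Subtract from each off-diagonal entry the average of these entries, to get $B$.
\State Find $\hat M$ minimizing $\|B-\hat M\|_*$, up to an additive $\|B\|_*/n$, subject to $\|\hat M\|_\fac\le K_1\|B\|_*/n^2$.
\State By exhaustive search, choose as centers $k$ rows of $\hat M$ that minimize the sum of squared distances from the rows to their nearest centers.
\State {\bf Output:} the index of the center nearest to each row.
\end{algorithmic}
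\end{algorithm}

\subsection{Hypergraph Convex Clustering with Guarded Refinement}
HCCGR (Alg.~\ref{alg:main}) uses two subroutines. For a labeling $\phi$ and an edge set $\Ed'$, the routine $\mathrm{Est}(\phi,\Ed')$ returns a pair $(\hat P,\hat Q)$. In the known mode it returns $(P,Q)$. In the blind mode it returns the empirical laws of the weights on the $\phi$-homogeneous and the $\phi$-heterogeneous edges of $\Ed'$.

Let $\ell$ be $\log(\hat P/\hat Q)$ clipped to $[-\Lambda,\Lambda]$. The \emph{vote} of a node $j$ for label $a$ is
\[
S_a=\sum_{f:\ j\notin f,\ \phi\equiv a\text{ on }f}\ell(W_{f\cup\{j\}}).
\]
Let $F_a$ be the law $G_a^\phi$ with $(\hat P,\hat Q)$ in place of $(P,Q)$, and let $\tau_{ab}$ be the maximum of $D_s(F_a,F_b)$ over the grid. Label $a$ is \emph{decisive} if $S_a-S_b\ge\tau_{ab}$ for all $b\ne a$. If an estimate is undefined, the algorithm makes an arbitrary choice. All steps take polynomial time in real arithmetic.

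\begin{algorithm}[t]
\caption{HCCGR}\label{alg:main}
\begin{algorithmic}[1]
\For{$i=1,\dots,n$}
\State Assign each edge avoiding $i$ independently to $\Ed_1,\Ed_2,\Ed_3,\Ed_4$, with probabilities $\eps,\eps,1-3\eps,\eps$.
\State {\bf Initialization:} run HCC on $\Ed_1$ to get a labeling $\Phi_1$ of $[n]\setminus\{i\}$.
\State {\bf Local refinement:} using $\Phi_1$ and $\mathrm{Est}(\Phi_1,\Ed_2)$, compute the votes of each $j\ne i$ from the edges in $\Ed_3$ only. Set $\Phi_2(j)=\arg\max_aS_a$.
\State If $\Phi_2$ and $\Phi_1$ differ on more than $2\eta_0n$ nodes, reset $\Phi_2=\Phi_1$.
\State {\bf Guarded test:} using $\Phi_2$ and $\mathrm{Est}(\Phi_2,\Ed_4)$, compute the votes of $i$. Give $i$ the decisive label if there is one. Otherwise give it a label maximizing $\hat\pi_aF_a$ at the observed weights, where $\hat\pi$ lists the group proportions of $\Phi_2$.
\State Let $\Phi^{(i)}$ be $\Phi_2$ extended by this label.
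\EndFor
\State {\bf Output:} $\hat\Phi(i)=\sigma_i(\Phi^{(i)}(i))$, where the permutation $\sigma_i$ maximizes the agreement of $\sigma_i\circ\Phi^{(i)}$ with $\Phi^{(1)}$.
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical guarantees}

\begin{theorem}[Optimal error]\label{thm:main}
There are $c,C>0$, depending only on $d,k,\gamma$, such that the following hold in every weighted SBM$(P,Q)$.
\begin{enumerate}
\item[(i)] In the known mode, the output of HCCGR satisfies
\begin{equation}\label{eq:upper}
\E\,\err(\hat\Phi)\le(1+Ce^{-cI}+Cn^{-c})R+Ce^{-n^c}.
\end{equation}
\item[(ii)] Every estimator $\Phi$ satisfies $\E\,\err(\Phi)\ge(1-Cn^{-c})R-Ce^{-n^c}$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:R} below, $R=e^{-(1+o(1))\Gamma}$ when $1\ll\Gamma\le n^{1/10}$. So the two bounds have ratio $1+o(1)$ when $1\ll I\le n^{c/2}$.

\begin{theorem}[Consistency]\label{thm:cons}
In the weighted SBM$(P,Q)$, a weakly consistent estimator exists if and only if $I\to\infty$. A strongly consistent estimator exists if and only if $nR\to0$. In both cases HCCGR is such an estimator.
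\end{theorem}

For weights in $[L]$, put $I_0=N\max_J(\sqrt{P(J)}-\sqrt{Q(J)})^2$, where $J$ ranges over intervals. Singletons show that $I/L\le I_0\le I$.

\begin{theorem}[Unknown laws]\label{thm:blind}
Suppose that $L\le n^{\kappa/50}$ and $I_0\ge C$. Then HCCGR in the blind mode satisfies~\eqref{eq:upper}, with its last term replaced by $Cn^{-1-c}$.
\end{theorem}

The next corollary answers the question of~\cite{ALS} in the terms in which it was posed. Put $\varphi(s)=(1-s)p+sq-p^{1-s}q^s$ and
\[
\Gamma_0=N\alpha_n\min_{a\ne b}\ \max_{0\le s\le1}\{\pi_a^{d-1}\varphi(s)+\pi_b^{d-1}\varphi(1-s)\}.
\]

\begin{corollary}[The mean-only model]\label{cor:mean}
Compute $I$ and $R$ for $P=\Bern(p\alpha_n)$ and $Q=\Bern(q\alpha_n)$. Replace each $W_e$ by an independent $\Bern(W_e)$ bit and run blind HCCGR. The bound of Theorem~\ref{thm:blind} then holds for all laws allowed by Definition~\ref{def:mean}, and Theorem~\ref{thm:main}(ii) bounds the worst-case error of every estimator. If $p>q>0$ are constants, one estimator can be strongly consistent for all allowed laws if and only if
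\begin{equation}\label{eq:crit}
\Gamma_0-\log n+\tfrac12\log\log n\to\infty.
\end{equation}
\end{corollary}

For equal proportions the maximum in $\Gamma_0$ is at $s=1/2$, which gives~\eqref{eq:window}. When the weights carry more information than their means, the blind mode can use it, with no smoothness assumption.

\begin{corollary}[Sparse real weights]\label{cor:sparse}
Let $\mu\ne\nu$ be fixed, unknown, finite measures on $(0,1]$. Let $P$ and $Q$ equal $\alpha_n\mu$ and $\alpha_n\nu$ on $(0,1]$, with their remaining mass at $0$. Suppose that $\alpha_n\to0$ and $N\alpha_n\to\infty$. Quantize the weights into $\{0\}$ and $2^m$ dyadic intervals, where $m\to\infty$ and $2^m+1\le n^{\kappa/50}$. Then blind HCCGR satisfies $\E\,\err(\hat\Phi)\le e^{-(1-o(1))\Gamma}+Cn^{-1-c}$, where $\Gamma$ is the exponent of the unquantized model.
\end{corollary}

\begin{remark}\label{rem:fixed}
The upper bounds also hold for each fixed partition, as in~\cite{ALS}, at the cost of a constant factor. Take $\pi$ to be the proportions of the partition. Inequality~\eqref{eq:node} below is conditional on all labels but one, and conditioning on the last label costs at most a factor $1/\gamma$. In particular, $nR\to0$ gives strong consistency for every fixed partition.
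\end{remark}

\section{Proofs}\label{sec:proofs}

We begin with three lemmas on testing. They are proved in Appendices~\ref{app:robust} and~\ref{app:R}. In the first two, $\eps\in(0,1/4)$ is arbitrary and $K$ depends only on $\eps$.

\begin{lemma}\label{lem:robust}
Let $F,F',G,G'$ be product laws. Let $S=\sum_f\ell_f$, where $\ell_f$ is $\log(F_f/F'_f)$ clipped to $[-\Lambda,\Lambda]$ and $\Lambda=\eps^{-1}\log(8/\eps)$. For $s\in[\eps,1-\eps]$:
\begin{enumerate}
\item[(a)] $\E_Ge^{-sS}\le\exp\{-D_s(F,F')+\eps D(F,F')+KD(F,G)\}$;
\item[(b)] $G(S\le0)\le\exp\{-(1-4\eps)\Ch(F,F')+KD(F,G)\}$;
\item[(c)] $\Ch(G,G')\ge(1-4\eps)\Ch(F,F')-K\max\{D(F,G),D(F',G')\}$;
\item[(d)] $\int e^{-sS}(\sqrt F-\sqrt G)^2\le K(1+D(F,F'))\,D(F,G)\max\{\E_Fe^{-sS},\E_Ge^{-sS}\}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lower}
If $F,G$ are product laws with $h^2(F_f,G_f)\le\eps$ for all $f$, then $\int\min(F,G)\ge\exp\{-(1+6\eps)\Ch(F,G)-K\}$.
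\end{lemma}

\begin{lemma}\label{lem:R}
We have $R\le k^2e^{-\Gamma}$, and $R(\psi)\le k^2e^{-\Gamma/2}$ for typical $\psi$. If $\Gamma\le n^{1/10}$, then:
\begin{enumerate}
\item[(a)] for each $\theta>0$ there is $c_\theta>0$ with $R\ge c_\theta e^{-(1+\theta)\Gamma}$ for large $n$;
\item[(b)] $R(\psi)=(1+O(n^{-1/10}))R$ for every typical $\psi$;
\item[(c)] if $\Gamma\ge1$ and $|\log(P/Q)|\le B_0$, then $R\asymp e^{-\Gamma}/\sqrt\Gamma$, with constants depending also on $B_0$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorems~\ref{thm:main}(i) and~\ref{thm:blind}}

The proof follows the three stages of the algorithm. HCC makes the error a small constant. The local refinement makes it nearly $e^{-\Gamma}$. The guarded test then comes within a factor $1+Ce^{-c\Gamma}$ of the genie. We first state what is needed for each stage.

\begin{lemma}\label{lem:init}
Fix $\eta_0>0$ and a typical true labeling. Suppose that $I\ge C(\eta_0)$ in the known mode, or that $I_0\ge C(\eta_0)$ and $L\le n$ in the blind mode. Then HCC misclassifies at most $\eta_0n$ nodes, except with negligible probability.
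\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:init}.
\end{IEEEproof}

Put $t_n=0$ in the known mode and $t_n=L\log n/n$ in the blind mode.

\begin{lemma}\label{lem:est}
Fix the true labels and an edge set $\Ed'$ with at least $c_1nN$ homogeneous and $c_1nN$ heterogeneous edges. Fix a labeling $\phi$ with $\eta n$ errors, where $\eta\le c_1/2$. Then $\mathrm{Est}(\phi,\Ed')$ satisfies
\[
Nh^2(\hat P,P)+Nh^2(\hat Q,Q)\le C(\eta I+t_n),
\]
except with probability $n^{-5}$ in the blind mode. Here $C$ may depend on $c_1$.
\end{lemma}
\begin{IEEEproof}
Only the blind mode needs proof. At most $\eta nN$ edges contain a mislabeled node. So $\hat P$ averages $m\ge c_1nN/2$ independent observations, whose average law is $\bar P=(1-x)P+xQ$ with $x\le C\eta$. By convexity, $h^2(\bar P,P)\le xh^2(P,Q)$. Bernstein's inequality gives $|\hat P(y)^{1/2}-\bar P(y)^{1/2}|\le C\sqrt{\log n/m}$ for each $y\in[L]$, except with probability $n^{-7}$. Hence $Nh^2(\hat P,\bar P)\le Ct_n$. The same argument applies to $\hat Q$.
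\end{IEEEproof}

For laws $H=(H_1,\dots,H_k)$ and a test $T$, let $r_H(T)=\sum_a\hat\pi_aH_a(T\ne a)$ and $r_H=\min_Tr_H(T)$. Let $T^\sharp$ be the test that outputs the decisive label if there is one, and follows $T$ otherwise.

\begin{lemma}[The guard]\label{lem:guard}
Let $F_1,\dots,F_k$ be built from $\hat P,\hat Q$ and a labeling whose groups have at least $2\gamma n/3$ nodes. Suppose that $\tau=\min_{a\ne b}\tau_{ab}>0$. Let $G_1,\dots,G_k$ be product laws such that $\delta=\max_aD(F_a,G_a)\le\eps\tau/K$. If $T$ is a Bayes test for $F$ under the prior $\hat\pi$, then
\[
\sqrt{r_G(T^\sharp)}\le\sqrt{r_G}+2\zeta,\qquad\text{where}\quad\zeta^2=Ce^{-\kappa\tau/5}(e^{-\tau}+\delta).
\]
\end{lemma}
\begin{IEEEproof}
Fix $a\ne b$. We claim that some grid point $s$ satisfies
\begin{equation}\label{eq:margin}
D_s(F_a,F_b)\ge(1-s+\kappa/2)\tau_{ab}.
\end{equation}
Let $s_0$ attain $\tau_{ab}$. If $s_0\ge\kappa/2$, take $s=s_0$. Otherwise take $s=1-s_0$. Then~\eqref{eq:sym}, applied to $F$, gives $D_s(F_a,F_b)\ge\kappa\tau_{ab}\ge(s_0+\kappa/2)\tau_{ab}$. This proves the claim.

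The difference $S_a-S_b$ is the clipped log-likelihood ratio of $F_a$ against $F_b$, and $D(F_a,F_b)\le2\tau_{ab}$. Let $H$ be $F$ or $G$. By Lemma~\ref{lem:robust}(a) and~\eqref{eq:margin}, since $3\eps\le\kappa/4$,
\[
\E_{H_a}e^{-s(S_a-S_b)}\le e^{-(1-s+\kappa/4)\tau_{ab}},\qquad \E_{H_b}e^{-(1-s)(S_b-S_a)}\le e^{-(1-s+\kappa/4)\tau_{ab}}.
\]
The first bound and Markov's inequality give $H_a(S_b-S_a\ge\tau_{ab})\le e^{-(1+\kappa/4)\tau}$. The second bound and Lemma~\ref{lem:robust}(d) give
\[
\int_{S_b-S_a<\tau_{ab}}(\sqrt{F_b}-\sqrt{G_b})^2\le K(1+2\tau_{ab})\,\delta\,e^{-\kappa\tau_{ab}/4}\le C\delta e^{-\kappa\tau/5}.
\]
Let $U_a$ be the event that $a$ is not decisive. Summing over pairs, a wrong label is decisive with $H_a$-probability at most $ke^{-(1+\kappa/4)\tau}$, and $\int_{U_a}(\sqrt{F_a}-\sqrt{G_a})^2\le C\delta e^{-\kappa\tau/5}$.

Now let $T'$ be any test, and let $(H,H')$ be $(F,G)$ or $(G,F)$. The test $T'^\sharp$ errs only if a wrong label is decisive, or on $U_a\cap\{T'\ne a\}$. By the triangle inequality in $L^2$,
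\[
\Big(\sum_a\hat\pi_aH_a(U_a\cap\{T'\ne a\})\Big)^{1/2}\le\sqrt{r_{H'}(T')}+\Big(\sum_a\hat\pi_a\int_{U_a}(\sqrt{F_a}-\sqrt{G_a})^2\Big)^{1/2}.
\]
Hence $\sqrt{r_H(T'^\sharp)}\le\sqrt{r_{H'}(T')}+\zeta$. Taking $T'=T$ and $H=G$ gives $\sqrt{r_G(T^\sharp)}\le\sqrt{r_F}+\zeta$. Taking $T'$ to be a Bayes test for $G$, and $H=F$, gives $\sqrt{r_F}\le\sqrt{r_G}+\zeta$.
\end{IEEEproof}

We now prove the theorems. We may assume that $I$ exceeds a large constant. Otherwise $R\ge c$ by Lemma~\ref{lem:R}(a), and the bounds are trivial. Fix $i$ and condition on a typical labeling $\psi$ of the other nodes. Everything computed in round $i$, before the weights at $i$ are read, is independent of those weights and of $\Psi(i)$.

\emph{Initialization.} By Hoeffding's inequality, the split has the following properties except with negligible probability:
\begin{itemize}
\item $\Ed_2$ and $\Ed_4$ each contain at least $c_1nN$ homogeneous and $c_1nN$ heterogeneous edges;
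\item for each $j$ and $a$, the set $\Ed_3$ contains at least a fraction $1-4\eps$ of the edges that join $j$ to $d-1$ nodes of $\psi^{-1}(a)$.
\end{itemize}
Let $\mathcal G_i$ be the event that these hold, and that the conclusions of Lemma~\ref{lem:init} and of both uses of Lemma~\ref{lem:est} hold. Each use of Lemma~\ref{lem:est} is conditional on the split and on the earlier weights. We name the groups of $\Phi_1$ so that it has at most $\eta_0n$ errors, and keep these names below.

A labeling with $\eta n$ errors changes at most $C\eta N$ coordinates of the laws at a node. Together with Lemma~\ref{lem:est}, this shows that the laws $F_a$ used by the algorithm and the true laws $G_a$ satisfy
\begin{equation}\label{eq:delta}
\delta=\max_aD(F_a,G_a)\le C(\eta I+t_n).
\end{equation}
Choose $\eta_0\le\min\{\gamma/30,c_1/6\}$ so small that $K\delta\le\eps\Gamma/2$ whenever $\eta\le3\eta_0$. This is possible because $I\le\Gamma/\kappa$ and $t_n\to0$.

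\emph{Local refinement.} Fix $j\ne i$, and restrict the laws at $j$ to the edges in $\Ed_3$. Then $\Ch(G_a,G_b)\ge(1-5\eps)\Gamma$. Lemma~\ref{lem:robust}(c), with the roles of $F$ and $G$ exchanged, gives $\Ch(F_a,F_b)\ge(1-4\eps)(1-5\eps)\Gamma-\eps\Gamma/2$. By Lemma~\ref{lem:robust}(b), node $j$ is mislabeled with probability at most $ke^{-(1-14\eps)\Gamma}$.

A reset occurs only when the refined labeling has more than $\eta_0n$ errors, so it never increases the number of errors. Let $\eta n$ be the number of errors of $\Phi_2$ after the reset step. Then
\begin{equation}\label{eq:eta}
\eta\le3\eta_0\ \text{ on }\mathcal G_i,\qquad \E[\eta;\mathcal G_i]\le ke^{-(1-14\eps)\Gamma}.
\end{equation}

\emph{Guarded test.} Now let $G_a=G_a^\psi$. On $\mathcal G_i$, Lemma~\ref{lem:robust}(c) gives $\tau\ge(1-8\eps)\Gamma$, so Lemma~\ref{lem:guard} applies. By~\eqref{eq:delta}, \eqref{eq:eta} and $\eps\le\kappa/500$,
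\[
\E[\zeta^2;\mathcal G_i]\le Ce^{-\kappa\Gamma/6}\big(Ie^{-(1-14\eps)\Gamma}+t_n\big)\le Ce^{-\kappa\Gamma/8}(e^{-\Gamma}+t_n).
\]
The priors $\hat\pi$ and $\pi$ agree up to a factor $1+C\eta+Cn^{-1/3}$. Also $(\sqrt{R(\psi)}+2\zeta)^2\le(1+x)R(\psi)+8\zeta^2/x$ for $x=e^{-\kappa\Gamma/16}$. Therefore
\begin{equation}\label{eq:node}
\Pr\big(\Phi^{(i)}(i)\ne\Psi(i),\ \mathcal G_i\mid\psi\big)\le(1+Ce^{-c\Gamma}+Cn^{-1/3})R(\psi)+Ce^{-\kappa\Gamma/16}(e^{-\Gamma}+t_n).
\end{equation}

\emph{Alignment.} Suppose that $\Psi$ is typical and every $\mathcal G_i$ holds. Each $\Phi^{(i)}$, suitably renamed, is within $3\eta_0n+1$ nodes of $\Psi$. Since $\eta_0\le\gamma/30$, the permutations $\sigma_i$ match these renamings. So $\E\,\err(\hat\Phi)$ is at most the largest value of~\eqref{eq:node} plus a failure probability. The latter is negligible in the known mode and at most $n^{-3}$ in the blind mode.

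If $\Gamma>n^{1/10}$, then $R(\psi)$ and $e^{-\Gamma}$ are negligible. Otherwise Lemma~\ref{lem:R} gives $R(\psi)=(1+O(n^{-1/10}))R$ and $e^{-(1+\kappa/16)\Gamma}\le Ce^{-c\Gamma}R$. This proves Theorem~\ref{thm:main}(i). In the blind mode, $t_n\le e^{-\Gamma}$ if $\Gamma\le\frac12\log n$, and $e^{-\kappa\Gamma/16}t_n\le Cn^{-1-\kappa/100}$ otherwise. This proves Theorem~\ref{thm:blind}.

\subsection{Proof of Theorems~\ref{thm:main}(ii) and~\ref{thm:cons}}

The next lemma compares any estimator with the genie. It uses only that the weights are independent given the labels, with laws determined by the labels on each edge. Let $\Psi_{-i}$ be the labels of the nodes other than $i$. For $0<\theta\le1$, let $\mathcal B_\theta$ be the event that changing one or two labels of $\Psi$ gives a labeling whose posterior probability is at least $\theta$ times that of $\Psi$.

\begin{lemma}\label{lem:converse}
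Every estimator $\Phi$ satisfies
\[
\E R(\Psi_{-1})\le(1+Cn^{-1/3})\,\E\,\err(\Phi)+Ce^{-n^c},\qquad \Pr(\err(\Phi)>0)\ge\tfrac\theta2\Pr(\mathcal B_\theta)-o(1).
\]
\end{lemma}
\begin{IEEEproof}
The difficulty in the first bound is that the best permutation depends on $\Psi(i)$. We remove this dependence with exponential weights, as in~\cite{MT}. Let $m(\sigma)$ count the errors of $\sigma\circ\Phi$, and let $m_i(\sigma)$ count those outside node $i$. Define laws on permutations by $w\propto e^{-m/\sqrt n}$ and $w_i\propto e^{-m_i/\sqrt n}$. Then $w_i\le e^{1/\sqrt n}w$. The genie can draw $\sigma$ from $w_i$ and guess $\sigma(\Phi(i))$. Averaging over $i$ gives
\[
\E R(\Psi_{-1})\le e^{1/\sqrt n}\,\E\sum_\sigma w(\sigma)m(\sigma)/n.
\]
Let $\sigma^*$ minimize $m$. Permutations with $m(\sigma)>m(\sigma^*)+n^{2/3}$ have negligible weight. For typical $\Psi$ and $\sigma\ne\sigma^*$, we have $m(\sigma)+m(\sigma^*)\ge\gamma n/2$, since each node of some true group is wrong under one of the two. So every remaining $\sigma$ has $m(\sigma)\le(1+Cn^{-1/3})m(\sigma^*)$. The first bound follows.

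For the second, condition on the weights and on $\Phi$. We may suppose that all $k$ groups of $\Phi$ have at least three nodes, since otherwise $\err(\Phi)>0$ for typical $\Psi$. Distinct renamings of $\Phi$ then differ in at least six places. To each renaming for which $\mathcal B_\theta$ holds, attach a labeling that witnesses this. The witnesses are distinct, and none is a renaming of $\Phi$. Hence $\theta\Pr(\mathcal B_\theta,\ \err(\Phi)=0)\le\Pr(\err(\Phi)>0)+o(1)$, which gives the claim.
\end{IEEEproof}

Theorem~\ref{thm:main}(ii) follows from Lemmas~\ref{lem:converse} and~\ref{lem:R}(b) if $\Gamma\le n^{1/10}$. Otherwise $R$ is negligible and the bound is trivial. The criterion for weak consistency follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:R}. If $nR\to0$, HCCGR is strongly consistent because $\Pr(\err(\hat\Phi)>0)\le n\E\,\err(\hat\Phi)$.

It remains to rule out strong consistency when $nR\ge c_2>0$ along a subsequence. In that case $\Gamma\le2\log n$. Let $E_i$ be the event that, given the weights and $\Psi_{-i}$, some wrong label of $i$ is at least as probable as the true one. Then $E_i\subset\mathcal B_1$, and $\Pr(E_i)\ge\E R(\Psi_{-i})\ge R/2$. We use the second moment method.

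Fix $i\ne j$. Condition on a typical labeling $\psi$ of the other $n-2$ nodes, and on $\Psi(i)=a$, $\Psi(j)=b$. The weights of the edges that contain exactly one of $i,j$ have laws $G_a=G_a^\psi$ and $G_b=G_b^\psi$. Let $H_{ab}$ be the law of the weights of the edges that contain both. These three families are independent. Fix $a'\ne a$ and $b'\ne b$, and condition on the shared weights. Put $r=H_{a'b}/H_{ab}$ and $r'=H_{ab'}/H_{ab}$. The probability that $a'$ witnesses $E_i$ and $b'$ witnesses $E_j$ is at most
\begin{equation}\label{eq:pair}
G_a(G_a\le rG_{a'}/\gamma)\cdot G_b(G_b\le r'G_{b'}/\gamma).
\end{equation}
If $\max(r,r')\le4$, the first factor is at most $(4/\gamma)\int\min(G_a,G_{a'})\le CR(\psi)\le CR$, and so is the second.

Otherwise choose $s$ with $D_s(G_a,G_{a'})\ge\Gamma-1$. Apply Chernoff's bound to the two factors, with exponents $s$ and $1-s$. By~\eqref{eq:sym}, the product~\eqref{eq:pair} is at most $C\max(r,r')e^{-(1+\kappa)\Gamma}$. Moreover,
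\[
\E[r;\,r>4]\le H_{a'b}(H_{a'b}>4H_{ab})\le4\binom{n-2}{d-2}h^2(P,Q)\le CI/n,
\]
and the same holds for $r'$. Since $Ie^{-(1+\kappa)\Gamma}\le CR$ by Lemma~\ref{lem:R}(a), we obtain
\[
\Pr(E_i\cap E_j)\le CR^2+CR/n+Ce^{-n^c}.
\]
The number $Z$ of events $E_i$ that occur thus satisfies $\E Z\ge nR/2\ge c_2/2$ and $\E Z^2\le C\E Z+C(\E Z)^2+o(1)$. So $\Pr(\mathcal B_1)\ge(\E Z)^2/\E Z^2$ is bounded away from zero, and Lemma~\ref{lem:converse} finishes the proof.

\subsection{Proof of the corollaries}

\emph{Corollary~\ref{cor:mean}.} After rounding, the weights follow the Bernoulli model exactly. Here $L=2$, so $I_0\ge I/2$, and Theorem~\ref{thm:blind} applies unless $I$ is bounded, when its bound is trivial. Bernoulli weights are themselves allowed, which gives the converses. So strong consistency is achievable if and only if $nR\to0$.

Now let $p>q>0$ be constants. We have $u(s)\ge\alpha_n\varphi(s)$, so $\Gamma\ge\Gamma_0$. Along subsequences with $\Gamma_0\ge2\log n$, both $nR\to0$ and~\eqref{eq:crit} hold. Otherwise $N\alpha_n=O(\log n)$ and $u(s)=\alpha_n\varphi(s)+O(\alpha_n^2)$, so $\Gamma=\Gamma_0+o(1)$. Lemma~\ref{lem:R} then shows that $nR\to0$ is equivalent to~\eqref{eq:crit}.

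\emph{Corollary~\ref{cor:sparse}.} Uniformly in $s$, we have $u(s)=\alpha_n\int((1-s)\mu+s\nu-\mu^{1-s}\nu^s)+O(\alpha_n^2)$, and likewise after quantization. By martingale convergence of the densities with respect to $\mu+\nu$, the quantized integral tends to the unquantized one for each $s$. So the quantized exponent is at least $(1-o(1))\Gamma$. Some dyadic interval has $\mu(J)\ne\nu(J)$, so $I_0\to\infty$. Theorem~\ref{thm:blind} and Lemma~\ref{lem:R} give the claim.

\section{Discussion}\label{sec:disc}

\subsection{Extensions}

\begin{definition}[The asymmetric weighted SBM]
Given $\Psi$, the weights are independent, and $W_e$ has an arbitrary law $P_{\Psi(e)}$ that depends on the multiset of labels in $e$ and on $n$.
\end{definition}

Define $G_a^\psi$ and $R(\psi)$ as before, and put
\[
\Gamma=\min_{a\ne b}\ \sup_{0<s<1}\ N\sum_{z\in[k]^{d-1}}\pi_{z_1}\cdots\pi_{z_{d-1}}\Big(1-\int P_{az}^{1-s}P_{bz}^s\Big).
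\]
For unweighted edges at logarithmic degree, $\Gamma/\log n$ tends to the generalized Chernoff--Hellinger divergence of~\cite{ZT,DW}.

\begin{theorem}\label{thm:general}
For each $\theta\in(0,1)$ there is $C_\theta$ such that every asymmetric weighted SBM with known laws satisfies
\[
C_\theta^{-1}e^{-(1+\theta)\Gamma}-C_\theta e^{-n^c}\le\inf_\Phi\E\,\err(\Phi)\le C_\theta e^{-(1-\theta)\Gamma}+C_\theta e^{-n^c}.
\]
Strong consistency is achievable if $\Gamma\ge(1+\theta)\log n$, and impossible if $\Gamma\le(1-\theta)\log n$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:general}.
\end{IEEEproof}

No condition on the expected similarity matrix is needed. The estimator takes exponential time. Some such cost is to be expected, because the model includes noisy parity constraints on $d\ge3$ nodes, for which no efficient algorithm is known at this density (see~\cite{FPV}).

\subsection{Sharpness}

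One might hope that Theorem~\ref{thm:cons} extends to the asymmetric model. It does not, even for unweighted graphs.

\begin{proposition}\label{prop:counter}
Let $d=k=2$, $\pi=(1/2,1/2)$ and $\lambda=\log n+\frac12\log\log n$. Let $P_{11}=P_{12}=\Bern(2\lambda/n)$ and $P_{22}=\Bern(0)$. Then $n\E R(\Psi_{-1})\to0$, but no estimator is strongly consistent.
\end{proposition}
\begin{IEEEproof}
Condition on typical labels. The genie can declare label $1$ exactly when the node has a neighbor in group $2$. This errs with probability at most $(1+o(1))e^{-\lambda}=o(1/n)$.

Each node of group $1$ independently has exactly one neighbor in group $2$ with probability $(1+o(1))\lambda e^{-\lambda}$. Since $n\lambda e^{-\lambda}\to\infty$, such a node exists with probability tending to one. Exchange its label with that of this neighbor. Group $2$ keeps its size and still spans no edge, so the posterior probability is unchanged. Thus $\Pr(\mathcal B_1)\to1$, and Lemma~\ref{lem:converse} applies.
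\end{IEEEproof}

Some restriction on the laws is also necessary in the blind mode. Let $P$ be uniform on a uniformly random half of $[L]$, and $Q$ uniform on the other half, with $L\gg n^{2d}$. Then $I=2N$. With probability tending to one all weights are distinct, and on that event their joint law does not depend on $\Psi$. So an estimator that is not told $P$ and $Q$ cannot be weakly consistent.

\section{Conclusion}\label{sec:concl}

In the weighted SBM, once the error vanishes, clustering all nodes is asymptotically as accurate as labeling one node with the help of a genie. This gives exact criteria for weak and strong consistency, and a polynomial-time algorithm meets them. Three questions remain open.
\begin{itemize}
\item {\bf Bounded signal:} For constant $I$, Theorem~\ref{thm:main} determines the optimal error only up to a factor $1+Ce^{-cI}$. The exact value presumably requires belief propagation, as in~\cite{MNSBP,ChinSly}.
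\item {\bf Growing parameters:} Our constants depend on $d$, $k$ and $\gamma$, which we have kept fixed.
\item {\bf The asymmetric model:} We do not know the exact criterion for strong consistency there, or precisely which instances admit efficient algorithms.
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:robust}}\label{app:robust}

Here $K$ denotes constants that depend only on $\eps$. First consider one coordinate, drop its index, and put $w=e^{-s\ell}\in[e^{-\Lambda},e^\Lambda]$. Where $F>0$, clipping gives $|\ell|\le2e^{\Lambda/2}|1-\sqrt{F'/F}|$. Hence $\int F(w-1)^2\le Kh^2(F,F')$. Write $G-F=2\sqrt F(\sqrt G-\sqrt F)+(\sqrt G-\sqrt F)^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:pert}
\Big|\int(w-1)(G-F)\Big|\le Kh(F,F')h(F,G)+Kh^2(F,G).
\end{equation}
We have $Fw\le F^{1-s}F'^s$ except on $\{F>e^\Lambda F'\}$. That set has $F$-measure at most $4h^2(F,F')$, and on it $w=e^{-s\Lambda}\le\eps/8$. Combining this with~\eqref{eq:pert} gives
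\begin{equation}\label{eq:one}
\int(w-1)G\le-\Big(1-\int F^{1-s}F'^s\Big)+\eps h^2(F,F')+Kh^2(F,G).
\end{equation}

Part (a) follows from~\eqref{eq:one} and $1+x\le e^x$. For (b), use Markov's inequality, choose $s$ with $D_s\ge(1-2\eps)\Ch$, and recall that $D\le2\Ch$. For (c), take the same $s$. The weighted AM--GM inequality gives $G^{1-s}G'^s\le(1-s)Ge^{-s\ell}+sG'e^{(1-s)\ell}$ in each coordinate. Apply~\eqref{eq:one} to $(F,F',G,s)$ and to $(F',F,G',1-s)$, and sum over the coordinates.

For (d), put $\delta=D(F,G)$. If $\delta\ge1$, use $(\sqrt F-\sqrt G)^2\le F+G$. Suppose that $\delta<1$. Let $x_f=\sqrt{w_fF_f}$ and $y_f=\sqrt{w_fG_f}$, viewed as vectors in $L^2$. Their squared norms are at least $e^{-\Lambda}$, and the cosine $\rho_f$ of their angle lies in $[0,1]$. Put $X=\prod_f\|x_f\|$ and $Y=\prod_f\|y_f\|$, so that $X^2=\E_Fe^{-sS}$ and $Y^2=\E_Ge^{-sS}$. The integral in (d) equals
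\[
\Big\|\bigotimes_fx_f-\bigotimes_fy_f\Big\|^2=(X-Y)^2+2XY\Big(1-\prod_f\rho_f\Big).
\]
Since $2\|x_f\|\|y_f\|(1-\rho_f)\le\|x_f-y_f\|^2\le e^\Lambda h^2(F_f,G_f)$, we have $1-\prod_f\rho_f\le\sum_f(1-\rho_f)\le K\delta$. By~\eqref{eq:pert} and Cauchy--Schwarz, $|\log(X/Y)|\le K(\sqrt{D(F,F')\delta}+\delta)$. Finally, $|X-Y|\le\max(X,Y)|\log(X/Y)|$. These three bounds prove (d).

\section{Proofs of Lemmas~\ref{lem:lower} and~\ref{lem:R}}\label{app:R}

\emph{Lemma~\ref{lem:lower}.} We use the classical tilting argument of~\cite{SGB}. The function $\xi(s)=-\log\int F^{1-s}G^s$ is concave and nonnegative on $(0,1)$. Each term of $D_s$ is at most $\eps$, so $\xi\le(1+2\eps)\Ch(F,G)$. Let $\E_s$ denote expectation under the product law proportional to $F^{1-s}G^s$, and let $Y=\log(F/G)$. Then $\E_sY=\xi'(s)$, and
\begin{equation}\label{eq:tilt}
\int\min(F,G)=e^{-\xi(s)}\,\E_s\exp\{-(1-s)Y_+-sY_-\}.
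\end{equation}
Let $s$ maximize $\xi$ on $[\eps,1-\eps]$. If $s$ is interior, then $\E_sY=0$. If $s=\eps$, concavity and nonnegativity give $-\xi(s)/(1-\eps)\le\E_sY\le0$. The case $s=1-\eps$ is symmetric. In every case $(1-s)(\E_sY)_++s(\E_sY)_-\le2\eps\xi(s)$.

The inequality $x^s\log^2x\le K(\sqrt x-1)^2$ shows that $\mathrm{Var}_sY\le KD(F,G)$. Jensen's inequality in~\eqref{eq:tilt} now gives
\[
\log\int\min(F,G)\ge-(1+2\eps)\xi(s)-\sqrt{KD(F,G)}.
\]
The lemma follows, since $(1+2\eps)^2\le1+5\eps$ and $\sqrt{KD}\le\eps\,\Ch+K/\eps$.

\emph{Lemma~\ref{lem:R}.} The Bayes error for laws $G_1,\dots,G_k$ lies between $\gamma\max_{a\ne b}\int\min(G_a,G_b)$ and $\sum_{a<b}\int\min(G_a,G_b)$. The upper bounds follow from $\min(G_a,G_b)\le G_a^{1-s}G_b^s$. If $\Gamma\le n^{1/10}$, then $h^2(P,Q)=I/N\to0$, and Lemma~\ref{lem:lower} gives (a).

For (b), let $R'$ be the Bayes error with batch sizes $\min(m_b,N_b)$. The tests defining $R$ and $R(\psi)$ each add $O(Nn^{-1/3})$ observations to this one. Let $H_a$ be the law of the added observations under hypothesis $a$. Then $D(H_a,H_1)\le CIn^{-1/3}$, so $\int\min_aH_a\ge1-Cn^{-1/10}$. Added observations cannot increase the Bayes error. Replacing each $H_a$ by $\min_bH_b$ shows that the error remains at least $R'\int\min_bH_b$. So both $R$ and $R(\psi)$ lie in $[(1-Cn^{-1/10})R',R']$.

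Part (c) is an estimate of Bahadur--Rao type~\cite{BR}; see also~\cite{ZhouLi}. By (a) we may assume that $I$ is large. For a pair $a\ne b$ we have $\xi=D_s+O(I^2/N)=D_s+o(1)$. The bound on the likelihood ratio gives $u(s)\le Cs(1-s)h^2(P,Q)$, so the maximizer $s$ of $\xi$ is bounded away from $0$ and $1$. Under $\E_s$, the variable $Y$ has mean zero and variance of order $I$, and it is a sum of independent terms bounded by $B_0$. By the Berry--Esseen theorem, for a large constant $C_1$, every interval of length $C_1$ has probability $O(I^{-1/2})$, and $[0,C_1]$ has probability $\Omega(I^{-1/2})$. So the expectation in~\eqref{eq:tilt} has order $I^{-1/2}$, which proves (c).

\section{Proof of Lemma~\ref{lem:init}}\label{app:init}

We write $n$ for the number of nodes in the run, $\psi$ for their labels, and $n_a$ for the group sizes. Let $\|X\|_{\infty\to1}=\max x^TXy$ over $x,y\in\{\pm1\}^n$. Grothendieck's inequality states that $\|X\|_{\infty\to1}\le\|X\|_*\le2\|X\|_{\infty\to1}$. For a fixed score with $|g|\le1$, put
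\[
\Delta=\E_Pg-\E_Qg,\qquad v=\E_Pg^2+\E_Qg^2+1/N,\qquad \snr=N\Delta^2/v,\qquad \rho=\eps|\Delta|\binom{n-2}{d-2}.
\]

\emph{Signal.} Off the diagonal, $\E B$ agrees with the matrix
\[
M_{ij}=\eps\Delta\Big[\mathbf 1\{\psi(i)=\psi(j)\}\binom{n_{\psi(i)}-2}{d-2}-x_0\Big],
\]
for some $0\le x_0\le\binom{n-2}{d-2}$. Thus $\|M\|_\fac\le2\rho$ and $\|M\|_*\asymp\rho n^2\asymp|\Delta|nN$. Rows of $M$ in the same group are equal, and rows in different groups are at distance at least $c\rho\sqrt n$.

\emph{Noise.} For sign vectors $x,y$, we have $x^TAy=\sum_ec_e\mathbf 1\{e\in\Ed_1\}g(W_e)$ with $|c_e|\le d^2$. The summands are independent, with total variance at most $CnNv$. Since $Nv\ge1$, Bernstein's inequality and a union bound over the $4^n$ pairs give $\|A-\E A\|_{\infty\to1}\le Cn\sqrt{Nv}$, except with probability $e^{-n}$. Centering at most doubles this norm. Hence
\begin{equation}\label{eq:noise}
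\|B-M\|_*\le Cn\sqrt{Nv}+C\rho n.
\end{equation}

\emph{Clustering.} Suppose that $\snr$ is large. The right side of~\eqref{eq:noise} is at most $C\rho n^2(\snr^{-1/2}+n^{-1})$, so $\|B\|_*\asymp\rho n^2$. Choose $K_1$ so that $M$ is then feasible. By duality,
\[
\|\hat M-M\|_F^2\le\|\hat M-M\|_\fac\|\hat M-M\|_*\le C\rho^2n^2(\snr^{-1/2}+n^{-1}).
\]
In each group, consider the row of $\hat M$ closest to the common row of $M$. These $k$ centers have cost at most $4\|\hat M-M\|_F^2$. So replacing each row of $\hat M$ by its center in Alg.~\ref{alg:init} gives a matrix within $3\|\hat M-M\|_F$ of $M$.

Call a node \emph{good} if its center is closer to its row of $M$ than half the least distance between distinct rows of $M$. At most $Cn(\snr^{-1/2}+n^{-1})$ nodes are not good. Good nodes in different groups have different centers, and every group has a good node. As there are $k$ centers, the good nodes of each group share one center. So the error fraction is at most $C(\snr^{-1/2}+n^{-1})$.

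\emph{Choice of score.} In the known mode, $\Delta=\E_Pg^2+\E_Qg^2\ge h^2(P,Q)$, so $\snr\ge I/2$ when $I\ge1$. In the blind mode, the interval attaining $I_0\ge1$ has $\snr\ge I_0/2$. Except with negligible probability, all of the at most $L^2$ intervals satisfy~\eqref{eq:noise} and, by Chernoff's bound, $n+\sum_{e\in\Ed_1}g(W_e)\asymp nNv$. The square root of the selection criterion, divided by $\sqrt n$, then lies between $c\sqrt\snr-C$ and $C\sqrt\snr+C$. So the selected interval has $\snr\ge cI_0$ when $I_0$ is large. This proves the lemma.

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

For typical $\psi$, we have $\min_{a\ne b}\Ch(G_a^\psi,G_b^\psi)=(1+O(n^{-1/3}))\Gamma$.

\emph{Achievability.} We may assume that $\Gamma$ exceeds a large constant. Fix $i$ and a typical labeling $\psi$ of the other nodes. For a labeling $\phi$ of these nodes, let $H_\phi$ be the law of the weights that avoid $i$. Its likelihood is at least that of $\psi$ with probability at most $e^{-D(H_\psi,H_\phi)/2}$. By a union bound over the $k^{n-1}$ labelings, the maximum likelihood labeling $\phi$ satisfies $D(H_\psi,H_\phi)\le Cn$, except with probability $e^{-n}$.

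Put $G_a=G_a^\psi$, $F_b=G_b^\phi$ and $V_{ab}=\psi^{-1}(a)\cap\phi^{-1}(b)$. Let $\delta_j$ be the part of $D(H_\psi,H_\phi)$ that comes from edges containing $j$, so that $\sum_j\delta_j\le Cn$. For $j\in V_{ab}$, the number $\delta_j$ is also the part of $D(G_a,F_b)$ that comes from the sets $f\not\ni j$.

Suppose that $|V_{ab}|\ge2d$. A set $f\ni j$ contributes as much as each of the at least $d$ sets obtained by replacing $j$ with a node of $V_{ab}\setminus f$. Each such set arises from at most $d-1$ sets $f$. So $D(G_a,F_b)\le2\delta_j$, and summing over $j\in V_{ab}$ gives
\begin{equation}\label{eq:mle}
|V_{ab}|\,D(G_a,F_b)\le Cn.
\end{equation}
Let $\sigma(a)$ maximize $|V_{ab}|$ over $b$. Then $D(G_a,F_{\sigma(a)})\le C$. Since $D(G_a,G_{a'})\ge\Gamma/2$ for $a\ne a'$ and $\sqrt D$ is a metric, $\sigma$ is a permutation. For the same reason, $D(G_a,F_b)\ge\Gamma/8$ when $b\ne\sigma(a)$. By~\eqref{eq:mle}, the error fraction of $\phi$ is at most $C/\Gamma+C/n$.

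Give node $i$ the label $b$, if there is one, whose clipped log-likelihood ratio against every other $F_{b'}$ is positive. Apply Lemma~\ref{lem:robust}(b) and (c) with a small $\eps=\eps(\theta)$. The label differs from $\sigma(\Psi(i))$ with probability at most $C_\theta e^{-(1-\theta)\Gamma}$. Aligning the $n$ runs as in Alg.~\ref{alg:main} proves the upper bound. Using it with $\theta/2$ in place of $\theta$ gives strong consistency when $\Gamma\ge(1+\theta)\log n$.

\emph{Converse.} Let $a,b$ attain $\Gamma$. Taking $s=1/2$ shows that $h^2(P_{az},P_{bz})\le C\Gamma/N$ for every $z$. The lower bound on the expected error follows from Lemmas~\ref{lem:lower} and~\ref{lem:converse} if $\Gamma\le n^{1/10}$, and is trivial otherwise.

Now suppose that $\Gamma\le(1-\theta)\log n$, and condition on a typical $\Psi$. Let $X$ consist of $\lceil n^{1-\theta/2}\rceil$ nodes from each of the groups $a$ and $b$. Call an edge \emph{private} to $i\in X$ if it meets $X$ only in $i$. Let $G_a$ and $G_b$ be the laws of the private weights of such a node under the two labels. By Lemma~\ref{lem:lower},
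\[
G_a(G_b\ge G_a)+G_b(G_a\ge G_b)\ge\int\min(G_a,G_b)\ge n^{-1+3\theta/4}.
\]
Different nodes have disjoint sets of private edges. So, with probability tending to one, some node of $X$ has private weights that are at least as likely under the other label. Take the first such node. Its remaining weights are independent of all private weights, and their laws under the two labels satisfy $D\le C\Gamma|X|/n=o(1)$. Their likelihood ratio is therefore at least $1/2$ with probability tending to one. Hence $\Pr(\mathcal B_{\gamma/2})\to1$, and Lemma~\ref{lem:converse} rules out strong consistency.

\end{document}
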